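\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cut}{\mathord{\|}}
\newcommand{\rst}{\mathbin{\upharpoonright}}
\newcommand{\ult}{\mathsf{Ult}}
\newcommand{\lh}{\mathsf{lh}}
\newcommand{\crp}{\mathsf{cr}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\zfc}{\mathsf{ZFC}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
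\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Amalgamation of iteration trees]{Amalgamation of iteration trees and
downward transference of $1$-small mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\zfc$ that an inner model $\bM$ with $\omega_2^{\bM}=\omega_2$
contains every sound $1$-small mouse that projects to $\omega$. If there is no
inner model with a Woodin cardinal, then $\bK^{\bM}\cut\omega_2$ is moreover
universal for the countable mice of $\bV$. In the setting of Steel's core
model, the stationarity of $\pw_\delta(\delta^+)\cap\bM$ suffices for the
corresponding result at every uncountable regular $\delta$. This settles two
conjectures of Caicedo and Zeman. The new tool is a theorem by which two copies
of an iteration tree can be amalgamated over an elementary substructure.
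\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Which mice must belong to an inner model $\bM$ of $\zfc$ that computes some
cardinal correctly? Agreement about $\omega_1$ does not even guarantee
$0^\sharp$; see \cite[Fact 8]{CZ}. On the other hand, by Friedman \cite{Fr}, if
$0^\sharp$ exists and $\omega_2^{\bM}=\omega_2$, then $0^\sharp\in\bM$.
Caicedo--Zeman \cite{CZ} extended this to all sound mice projecting to $\omega$
up to $0^\P$, the sharp for a strong cardinal, and proposed that it continues
to hold below a Woodin cardinal.

\begin{conjecture}[{\cite[Conjecture 1]{CZ}}]\label{conj:mice}
If $\omega_2^{\bM}=\omega_2$, then $\bM$ contains every sound $1$-small mouse
that projects to $\omega$.
\end{conjecture}

Their method is to show that an initial segment of $\bK^{\bM}$, the core model
of $\bM$, is universal for the mice of $\bV$ of size less than a given regular
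$\delta$. Their main theorem \cite[Theorem 6]{CZ} does this in two situations.
If $0^\P\notin\bM$, it is enough that $\pw_\delta(\delta^+)\cap\bM$ be
stationary. If one only assumes that $\bV$ has no inner model with a Woodin
cardinal, they need stationarily many $x\in\pw_\delta(\delta^+)\cap\bM$ such
that $x\cap\delta$ has uncountable cofinality in $\bM$. This excludes
$\delta=\omega_1$, the case relevant to Conjecture~\ref{conj:mice}. They
expected the restriction to be unnecessary.

\begin{conjecture}[{\cite[Conjecture 32]{CZ}}]\label{conj:univ}
Suppose that no proper class inner model has a Woodin cardinal, that
$\delta>\omega$ is regular, and that $\pw_\delta(\delta^+)\cap\bM$ is
stationary. If $\delta>\omega_1^{\bM}$, then $\bK^{\bM}\cut\delta$ is universal
for the mice of size less than $\delta$. If $\delta=\omega_1^{\bM}$, then
$\bK^{\bM}\cut\omega_2$ is universal for the countable mice.
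\end{conjecture}

V\"a\"an\"anen--Welch \cite[Lemma 2.3]{VW} show that, below a Woodin cardinal,
$\bK^{\bM}$ is universal when $\bM$ computes \emph{all} cardinals correctly. We
know of no progress on the two local conjectures beyond \cite{CZ}. Here we
prove the first in $\zfc$, and the second in the framework in which it was
posed, where the core model is constructed below a measurable cardinal.

\subsection{Main result}

Premice are $1$-small and have Mitchell--Steel indexing \cite{FSIT}. As in
\cite{CZ}, iterability refers to the uniqueness strategy: a \textbf{mouse} is a
premouse that is iterable for set-length stacks of normal trees, each tree of
limit length that arises having exactly one cofinal well-founded branch.
Elements of $\pw_\delta(\delta^+)$ are required to have transitive intersection
with $\delta$. Cardinal successors and stationarity refer to $\bV$ unless we
indicate otherwise. We write $P\cut\alpha$ for the level of $P$ of height
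$\alpha$, and $P|\alpha$ for the same level without its top extender.

If $P$ is a passive premouse of height $\eta$, then $Q(P)$ denotes the first
level of $\bL[P]$, if there is one, over which one can define a counterexample
to the Woodinness of $\eta$ or a bounded subset of $\eta$ not in $P$.

\begin{definition}
A mouse $N$ is \textbf{short} if $Q(N'|\eta)$ exists for every normal iterate
$N'$ of $N$ and every limit ordinal $\eta$ up to and including the height of
$N'$.

We say that $N$ \textbf{loses} to $W$ if their coiteration terminates, the main
branch on the $N$-side does not drop in model or degree, and its last model is
an initial segment of the last model on the $W$-side. We call $W$
\textbf{universal} for a class of mice if each of them loses to $W$.
\end{definition}

If $\bV$ has no inner model with a Woodin cardinal, then every mouse is short.
Sound mice that project to $\omega$ are always short, by
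Lemma~\ref{lem:short}. A similar notion is used in \cite[\S3.5]{CZ}.

\begin{theorem}\label{thm:main}
Let $\bM$ be a proper class inner model of $\zfc$ in which there is no proper
class inner model with a Woodin cardinal. Let $\delta$ be an uncountable
regular cardinal of $\bV$, and put $\delta^*=\max(\delta,\omega_2^{\bM})$.
Assume one of the following.
\begin{itemize}
\item[(a)] $\delta^{+\bM}=\delta^+$.
\item[(b)] $\pw_\delta(\delta^+)\cap\bM$ is stationary, and some
$\Omega>\delta^+$ is measurable in $\bM$.
\end{itemize}
Then $\bK^{\bM}\cut\delta^*$ is universal for the short mice of $\bV$ of
cardinality less than $\delta$.
\end{theorem}

In (a), the core model is that of Jensen--Steel \cite{JS}. In (b) it is Steel's
model \cite{CMIP} of height $\Omega$, which is the model used in \cite{CZ}
beyond $0^\P$. Thus (b) proves Conjecture~\ref{conj:univ}. For
$\delta=\omega_1$ one cannot replace $\delta^*$ by $\omega_1$, even if
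$\bM=\bV$, by an example of Jensen described in \cite[\S1.2]{CZ}.

If universality fails, the argument of \cite{CZ} yields an extender $F\in\bM$
that ought to belong to $\bK^{\bM}$ but cannot. The difficulty is to prove that
the phalanx associated with $F$ is iterable. In \cite{CZ} this is done either
by a frequent extension argument, which needs uncountable cofinality, or by
using the linearity of iterations below $0^\P$. We instead embed both models of
the phalanx into a single iterate of the offending mouse. The tree leading to
that iterate is obtained by interleaving two copies of the comparison tree; see
Theorem~\ref{thm:amalg}.

\subsection{Applications}

The first corollary has no anti-large cardinal hypothesis on $\bM$ or on $\bV$.
It includes Conjecture~\ref{conj:mice}.

\begin{corollary}\label{cor:mice}
Let $\bM$ be a proper class inner model of $\zfc$ such that
$\omega_2^{\bM}=\omega_2$ or, more generally, $\delta^{+\bM}=\delta^+$ for some
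uncountable regular $\delta$. Then every sound $1$-small mouse $r$ that
projects to $\omega$ belongs to $\bM$.
\end{corollary}

\begin{proof}
If $\bM$ has a proper class inner model with a Woodin cardinal, this is
Lemma~\ref{lem:woodin}. Otherwise $r$, being short, loses to
$\bK^{\bM}\cut\delta^*$ by Theorem~\ref{thm:main}(a). Applying any extender to
$r$ causes a drop in model or degree, so $r$ does not move. Hence $r$ is an
initial segment of an iterate of $\bK^{\bM}$. Since it is sound and projects to
$\omega$, it is an initial segment of $\bK^{\bM}$.
\end{proof}

Our proofs relativize to premice over a real of $\bM$. This allows us to treat
the case $\delta=\omega_1$, which is missing from \cite[Corollary 11(a)]{CZ}.

\begin{corollary}
Suppose that there is no inner model with a Woodin cardinal and that
$a^\dagger$ exists for every real $a$. If $\omega_2^{\bM}=\omega_2$, then $\bM$
is $\Sigma^1_3$-correct.
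\end{corollary}

\begin{proof}
Let $x\in\bM$ be a real. As in the proof of \cite[Corollary 11]{CZ}, the
hypotheses and Steel's correctness theorem \cite[Theorem 7.9]{CMIP} imply that
each nonempty $\Pi^1_2(x)$ set meets a sound $x$-mouse projecting to $\omega$.
That mouse is in $\bM$ by the relativization of Corollary~\ref{cor:mice}.
\end{proof}

\subsection{Attributions}

The overall plan and the extenders of \S\ref{ss:A} are due to Caicedo--Zeman,
who in turn build on work of Jensen, Mitchell--Schindler and
Schimmerling--Steel. We give a shorter construction of these extenders, using a
stack of mice as in \cite{JSSS}. The special case of Theorem~\ref{thm:amalg} in
which one final segment of the tree is repeated is the copying construction
sketched in \cite[\S4.1]{CZ}. Our way of pulling a tree back along a set of
nodes, and of identifying its branches, is related to the hulls and tree
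embeddings of Steel \cite{St22} and Schlutzenberg \cite{Sch21}.
Lemma~\ref{lem:coheir} is an instance of the existence of coheirs in model
theory. Section~\ref{sec:cmt} consists of known material.

\section{Iterability and background core model theory}\label{sec:cmt}

We use the comparison, shift, Dodd--Jensen and condensation lemmata as
presented in \cite{FSIT} and \cite{Outline}. A premouse comes with a degree
$k\le\omega$ of soundness, and normal trees on it are $k$-maximal. Iteration
maps are written $\pi^{\cT}_{\alpha,\beta}$, the natural length of an extender
$E$ is $\nu(E)$, and $M(\cT)$ is the common part model of a tree of limit
length.

A premouse is \textbf{properly small} if it is passive, satisfies $\zfc^-$, has
a largest cardinal, and has no Woodin cardinal. Our phalanxes have the form
$(P_0,P_1,\lambda)$, where $P_0,P_1$ are properly small and agree below their
common cardinal $\lambda$. An embedding of such a phalanx into
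$(P_0',P_1',\lambda')$ is a pair of elementary maps $\sigma_i:P_i\to P_i'$ that
agree below $\lambda$ and satisfy
$\sigma_0[\lambda]\subseteq\lambda'\le\sigma_1(\lambda)$. Normal iterability
pulls back along embeddings. In particular, a phalanx is normally iterable if
both its models embed into one mouse by maps that agree below $\lambda$.

Let $\fP$ be a properly small premouse or a phalanx, and let $\cT$ be a normal
tree on $\fP$ of limit length. Say that a cofinal branch is \emph{guided} if
$Q(M(\cT))$ exists and is an initial segment of the well-founded part of its
model. Every cofinal well-founded branch is guided, and there is at most one
guided branch, even in generic extensions; see \cite[\S6]{Outline}. A
\textbf{failure} for $\fP$ is a putative normal tree $\cT$ on $\fP$ that uses
guided branches, and such that
\begin{itemize}
\item $\cT$ has an ill-founded last model, or
\item $\cT$ has limit length, $Q(M(\cT))$ exists, and no generic extension
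contains a guided cofinal branch through $\cT$.
\end{itemize}
If $\fP$ has a failure, it is not normally iterable. The converse holds when
there is no inner model with a Woodin cardinal: then $Q(M(\cT))$ always exists,
and a guided branch lies in the ground model by uniqueness and the homogeneity
of the collapse. The statement that $\fP$ has a failure is $\Sigma_1$ in $\fP$,
because the nonexistence of a guided branch is $\Pi^1_1$ in codes for $\cT$ and
$Q(M(\cT))$.

\begin{lemma}\label{lem:levy}
Let $\varphi$ be a $\Sigma_1$ formula and $P$ a premouse. If $\varphi(P)$
holds, then $\col(\omega,P)$ forces $\varphi(P)$ over $\bL[P]$. If the latter
holds and $P\in\bM$, then in $\bM$ there are a countable $\bar P$ satisfying
$\varphi(\bar P)$ and an elementary map from $\bar P$ to $P$.
\end{lemma}

\begin{proof}
The first assertion is L\'evy--Shoenfield absoluteness, applied after
collapsing $P$. For the second, take in $\bM$ a countable elementary
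substructure of a sufficiently high level of $\bL[P]$, and a generic filter
over its transitive collapse.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $N$ be a short mouse, and let $R$ be a properly small mouse in the sense of
$\bM$. Then the coiteration of $R$ with $N$ terminates in $\bV$. Either $N$
loses, or the $R$-side does not drop and its last model is a proper initial
segment of the last model on the $N$-side.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levy}, $R$ has no failure in $\bV$. At limit stages the
common part model has the form $N'|\eta$ for an iterate $N'$ of $N$, so its
$Q$-structure exists. Therefore the tree on $R$ can always be continued, and
the comparison lemma applies. A nondropping iterate of $R$ is sound, so it
cannot equal a dropping iterate of $N$.
\end{proof}

\begin{lemma}\label{lem:short}
A sound mouse $r$ that projects to $\omega$ is short.
\end{lemma}

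\begin{proof}
Suppose that $r'$ is a normal iterate and $Q(r'|\eta)$ does not exist. By
$1$-smallness, no extender of $r'$ has index at least $\eta$. So $r'$ is a
level of $\bL[r'|\eta]$; it is sound and does not project below $\eta$. But $r$
projects to $\omega$, and its proper iterates are unsound.
\end{proof}

\begin{lemma}\label{lem:woodin}
If $\bM$ has a proper class inner model with a Woodin cardinal, then every
sound mouse $r$ that projects to $\omega$ is in $\bM$.
\end{lemma}

\begin{proof}
We may assume that $\bM$ has a Woodin cardinal. By \cite[\S\S11--12]{FSIT}, it
has a proper class premouse $W=\bL[W|\eta]$ in which $\eta$ is Woodin, with the
following property in $\bM$: every countable putative normal tree on a
countable elementary substructure of a level of $W$ has a well-founded last
model or a maximal well-founded branch.

Compare $r$ with $W$ using guided branches, stopping if the image of $W|\eta$
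is lined up. The $Q$-structures exist because $r$ is short. If the process
breaks down, some $W\cut\theta\models\zfc^-$ with $\theta>\eta$ has a failure,
defined as above, all of whose $Q$-structures have height less than $\theta$.
This is a $\Sigma_1$ fact about $W|\eta$. By the proof of Lemma~\ref{lem:levy},
in $\bM$ some countable elementary substructure of a level of $W$ has a
countable failure of the same kind. The bound on the $Q$-structures implies
that every well-founded branch of limit length in this tree is guided. So the
tree has neither a maximal well-founded branch nor a well-founded last model, a
contradiction.

Thus the comparison terminates. Since $r$ is short, no iterate of $r$ extends a
nondropping image of $W|\eta$. Hence $r$ loses, and $r\lhd W$ as in the proof
of Corollary~\ref{cor:mice}.
\end{proof}

We now list what we need about $\bK$. The rest of this section takes place in a
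universe with no proper class inner model with a Woodin cardinal; it will be
applied inside $\bM$.

A \textbf{candidate at $(\xi,\lambda)$} is the $(\xi,\lambda)$-extender $F$
derived from an elementary map
$\pi:\bK\cut\xi^{+\bK}\to\bK\cut\lambda^{+\bK}$, where $\xi<\lambda$ are limit
cardinals of $\bK$, $\crp(\pi)=\xi$ and $\pi(\xi)=\lambda$. Let $W$ be properly
small with $W\cut\lambda^{+W}=\bK\cut\lambda^{+\bK}$. We say that $W$
\textbf{rejects} $F$ if $\ult(W,F)$ is ill-founded or the phalanx
$(W,\ult(W,F),\lambda)$ has a failure. This is a $\Sigma_1$ property of $W$ and
$F$.

\begin{fact}\label{fact:reject}
Let $\delta$ be uncountable and regular. There are $\xi_0<\delta$ and a
properly small mouse $W\rhd\bK\cut\delta^+$ that rejects every candidate at
$(\xi,\lambda)$ with $\xi_0<\xi<\lambda<\delta$. If $\Omega>\delta$ is
measurable, $W$ can be taken to be a level, below $\Omega$, of a linear iterate
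of $\bK$ by measures with critical points above $\delta^+$.
\end{fact}

With a measurable $\Omega$, this follows from the absorption lemma
\cite[Lemma 15]{CZ}, a version of \cite[Theorem 8.6]{CMIP}. One applies it to
the soundness witness obtained from $\bK$ by using the order zero measure on
each sufficiently large measurable cardinal; see \cite[\S8]{CMIP}. A candidate
that is not rejected would belong to this weasel and make $\xi$ superstrong
there.

We recall the argument, since it applies equally to the thick sets of
\cite{JS}, with no measurable cardinal. The construction of $\bK$ in \cite{JS}
provides a stable universal weasel $W$, of large regular height, such that
$\bK\cut\delta^+\lhd W$ and every thick hull contains $\bK\cut\delta^+$. If $W$
has a largest cardinal whose $W$-cofinality is less than $\delta$, let $\xi_0$
be that cofinality; otherwise let $\xi_0=0$. For $F$ as in the statement,
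$(W,\ult(W,F),\lambda)$ is then stable. If it is iterable, its coiteration with
$W$ ends in a common model, without drops. The two resulting embeddings of $W$
have a thick set of common fixed points, so they agree on $\bK\cut\delta^+$.
The phalanx side cannot end above $W$, for then the first extenders on the two
main branches would be compatible. So it ends above $\ult(W,F)$, with critical
point at least $\lambda$. Hence $F$ is an initial segment of the first extender
on the other main branch. By the initial segment condition $\xi$ is Shelah in
$\bK\cut\lambda$, which is impossible. In both settings one finally passes to a
properly small level high enough to witness all the failures, as in
\cite[6.13--6.14]{CMIP}.

\begin{fact}[Mitchell, Schimmerling, Steel; {\cite[Theorem 3.4]{SS}}]
\label{fact:univ}
If $\kappa\ge\omega_2$ is regular, then every properly small mouse of size less
than $\kappa$ loses to $\bK\cut\kappa$ in fewer than $\kappa$ steps. It
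therefore embeds into an initial segment of an iterate of some properly small
$\bK\cut\gamma$ with $\gamma<\kappa$.
\end{fact}

The measurable cardinal assumed in \cite{SS} is not needed here; see
Remark~\ref{rem:univ}. The remaining two facts are used only for
Theorem~\ref{thm:main}(b), and assume that $\Omega$ is measurable.

\begin{fact}[Mitchell--Schimmerling \cite{MiSch}]\label{fact:hull}
Let $\delta$ be an uncountable cardinal, and let $\theta$ be inaccessible with
$\delta<\theta<\Omega$. For stationarily many $Z\prec H_{\Omega^+}$ with
$\delta\subseteq Z$ and $|Z|=\delta$, the image of $\bK\cut\theta$ under the
collapse of $Z$ is an initial segment of a normal iterate of $\bK$.
\end{fact}

This is the assertion, from the proof of weak covering, that the collapsed core
model does not move in its coiteration with $\bK$. It holds at almost every
point of uncountable cofinality of an internally approachable chain of length
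$\delta^+$. See Requirement~1 and Theorem~2.2 of \cite{SZ} for a recent
formulation.

\begin{fact}[Steel {\cite[Lemma 6.9]{CMIP}}]\label{fact:generated}
Let $\mu$ be a cardinal of $\bK$. For $i<2$, let $S_i$ be a properly small
initial segment, of height above $\mu$, of the last model of a finite stack of
normal trees on $\bK$ whose extenders all have length greater than $\mu$. Then
$(S_0,S_1,\mu)$ is normally iterable.
\end{fact}

Steel states this for $\bK^c$; it passes to $\bK$ because $\bK$ embeds into
$\bK^c$.

\section{Universality}

\subsection{Outline}

Fix $\bM$, $\delta$ and $\delta^*$ as in Theorem~\ref{thm:main}, and a short
mouse $N$ of size less than $\delta$. Write $K$ for $\bK^{\bM}$. The letter
$\Theta$ always denotes a sufficiently large regular cardinal.

In case (a), fix in $\bM$ a sequence of surjections $f_\gamma:\delta\to\gamma$
for $\delta\le\gamma<\delta^+$, and let
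\begin{equation}\label{e:family}
\cX=\{f_\gamma[\xi]\mid\xi<\delta\le\gamma<\delta^+\}\cap\pw_\delta(\delta^+).
\end{equation}
This set is stationary, as in \cite[Lemma 2]{CZ}: if $\gamma\ge\delta$ is
closed under a given function, then so is $f_\gamma[\xi]$, with
$f_\gamma[\xi]\cap\delta=\xi$, for club many $\xi$. In case (b), let
$\cX=\pw_\delta(\delta^+)\cap\bM$.

It will be enough to defeat $N$ with a larger mouse from $\bM$.

\begin{lemma}\label{lem:reduce}
Suppose that, in $\bM$, $R$ is a properly small mouse of cardinality
$(\delta^+)^{\bV}$. If $N$ loses to $R$, then $N$ loses to $K\cut\delta^*$.
\end{lemma}

\begin{proof}
The coiteration with $K\cut\delta^*$ terminates, by Lemma~\ref{lem:compare}
applied to a longer properly small level of $K$. Suppose that $N$ does not
lose. Then every properly small $K\cut\gamma$ with $\gamma<\delta^*$ embeds
into a proper initial segment of an iterate of $N$. In particular it is a mouse
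in $\bV$.

Choose $Z\prec H_\Theta$ of size less than $\delta$ with
$Z\cap\delta^+\in\cX$, containing the coiteration of $R$ with $N$ and a
bijection from $\delta^+$ onto $R$ that lies in $\bM$. Then $N\subseteq Z$ and
$Z\cap R\in\bM$. So the collapse $\bar R$ of $R$ is, in $\bM$, a mouse of size
less than $\delta$. By elementarity, $N$ embeds into an initial segment of the
last model of a tree on $\bar R$ whose models are well-founded. By
Fact~\ref{fact:univ}, $\bar R$ embeds into an initial segment of an iterate of
some $K\cut\gamma$ as above.

All the trees just mentioned use the unique well-founded branches, so they can
be copied along these embeddings. We obtain an embedding of $K\cut\gamma$ into
a proper initial segment of one of its own iterates, contrary to the
Dodd--Jensen lemma.
\end{proof}

We will choose such an $R$ with $K\cut\delta^+\lhd R$, assume that $N$ does not
lose to it, and proceed in two steps.
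\begin{itemize}
\item[(A)] From two elementary substructures $X\in Y$ that contain the
coiteration, we derive a candidate $F\in\bM$.
\item[(B)] By amalgamating the tree on $N$ with itself over $X$, we embed $R$
and $\ult(R,F)$ into one mouse.
\end{itemize}
In case (a), $R$ can be chosen in advance so as to reject every $F$ that (A)
might produce, and (B) is already a contradiction. Case (b) requires a further
reflection argument.

\subsection{Part (A)}\label{ss:A}

Let $R$ be a properly small mouse of $\bM$ with $K\cut\delta\lhd R$. Let
$(\cT,\cU)$ be the padded coiteration of $R$ with $N$, with models $R_\alpha$
and $N_\alpha$, and assume that it reaches stage $\delta$. Call
$X\prec H_\Theta$ \textbf{suitable} if $|X|<\delta$, $X\cap\delta\in\delta$ and
$\delta,\cT,\cU\in X$. For such $X$, let $\sigma_X:H_X\to H_\Theta$ be the
inverse of the collapse.

\begin{lemma}\label{lem:runout}
The branch $[0,\delta]_{\cT}$ does not drop,
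$\pi^{\cT}_{0,\delta}[\delta]\subseteq\delta$, and $\delta$ is a limit cardinal
of $K$. If $X$ is suitable and $\xi=X\cap\delta$, then
$\pw(\xi)\cap K\subseteq H_X$.
\end{lemma}

\begin{proof}
For $\alpha<\delta$ we have $|N_\alpha|<\delta$. So the indices of the first
$\delta$ disagreements are cofinal in $\delta$, the models $R_\delta$ and
$N_\delta$ agree below $\delta$, and $\delta$ is a limit of their cardinals.
Fix a suitable $X$. As in the proof of the comparison lemma, $\xi$ lies on both
branches to $\delta$, $\sigma_X(N_\xi)=N_\delta$, and
$\pi^{\cU}_{\xi,\delta}=\sigma_X\rst N_\xi$ has critical point $\xi$.

If $[0,\delta]_{\cT}$ drops, then the models on a tail of
$[0,\delta)_{\cT}$ have size less than $\delta$. The same reasoning then shows
that $\pi^{\cT}_{\xi,\delta}$ agrees with $\sigma_X$ on $\pw(\xi)\cap R_\xi$.
So the extenders applied to $R_\xi$ and $N_\xi$ along the two branches are
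compatible, which is impossible in a coiteration. Thus
$\pi=\pi^{\cT}_{0,\delta}$ exists. If $\alpha^{+K}<\delta$ and
$\pi(\alpha)\ge\delta$, we may take $\alpha\in X$, and we reach the same
contradiction by considering the images of $K\cut\alpha^{+K}$ along the branch.
Hence $\pi(\alpha)<\delta$ whenever $\alpha^{+K}<\delta$.

Suppose that $\delta=\mu^{+K}$. Then $\mu'=\sup\pi[\mu]<\delta$, and
$A\mapsto\pi(A)\cap\mu'$ is an injection of $\pw(\mu)\cap K$ into
$\pw(\mu')\cap R_\delta$. The first set has size $\delta$ and the second has
size less than $\delta$. This contradiction proves the first sentence of the
lemma.

Finally, let $A\in\pw(\xi)\cap K$. The set $B=\pi(A)\cap\xi$ lies in
$N_\delta$, hence in $N_\xi$, hence in $H_X$. The function
$\pi\rst\xi=\sigma_X^{-1}(\pi\rst\delta)$ is in $H_X$ and maps $\xi$ into
$\xi$. So $A=(\pi\rst\xi)^{-1}[B]\in H_X$.
\end{proof}

In particular, if $N$ loses to $K\cut\delta$, it does so in fewer than $\delta$
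steps. So Theorem~\ref{thm:main} also yields the bound on the length of the
coiteration that is part of the definition of universality in \cite{CZ}. (For
$K\cut\omega_2$, use the lemma with $\omega_2$ in place of $\delta$.)

\begin{lemma}\label{lem:stack}
There is a premouse $\tilde W$ of height at most $\delta^+$ such that, for
every suitable $X$, we have $\tilde W\in X$ and
$\sigma_X^{-1}(\tilde W)=K\cut\xi^{+K}$, where $\xi=X\cap\delta$.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of sound premice $P\rhd K\cut\delta$ with
$\rho_\omega(P)=\delta$ that have the following property: whenever $P'$ is
sound, $\eta=\rho_\omega(P')$ is a cardinal of $K\cut\delta$, and there is an
elementary map from $P'$ to $P$ with critical point $\eta$, then
$P'\lhd K\cut\delta$. Every suitable $X$ contains $\cS$. If $P\in\cS\cap X$,
then $\sigma_X^{-1}(P)$ is a level of $K$ with projectum $\xi$.

Conversely, suppose that $K\cut\xi\lhd P_0\lhd K$ and $\rho_\omega(P_0)=\xi$.
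Then $P_0$ is coded by a subset of $\xi$ in $K$, so $P_0\in H_X$. By the
condensation lemma \cite[Theorem 5.1]{Outline}, $P_0$ has the above property
with $\xi$ in place of $\delta$. Here condensation can be applied in $\bM$,
since the map from $P'$ is determined by $\eta$ and the standard parameter. Its
ultrapower alternative does not occur, since the cardinal $\eta$ indexes no
extender. Therefore $\sigma_X(P_0)\in\cS$.

So $\sigma_X^{-1}(\cS)$ is a chain of levels of $K$ whose union is
$K\cut\xi^{+K}$. By elementarity $\cS$ is a chain, and we let $\tilde W$ be its
union.
\end{proof}

\begin{lemma}\label{lem:candidate}
Let $X\in Y$ be suitable, with $x=X\cap\delta^+$ and $y=Y\cap\delta^+$ in
$\bM$. Put $\xi=X\cap\delta$ and $\lambda=Y\cap\delta$. Then
\[
A\in F_a\iff a\in\sigma_X(A)
\qquad\bigl(a\in[\lambda]^{<\omega},\ A\in\pw([\xi]^{|a|})\cap K\bigr)
\]
defines a candidate $F\in\bM$ at $(\xi,\lambda)$, which is definable in $\bM$
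from $x$, $y$ and $K\cut\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stack}, $\sigma_Y^{-1}\circ\sigma_X$ restricts to an
elementary map from $K\cut\xi^{+K}$ to $K\cut\lambda^{+K}$, and $F$ is derived
from it. On the ordinals this map is the increasing enumeration of $x$ followed
by the collapse of $y$. It is determined by its values on the ordinals, as it
respects the canonical well-orderings.
\end{proof}

\begin{remark}\label{rem:univ}
Here is why Fact~\ref{fact:univ} holds in $\zfc$. Take $\bM=\bV$ and
$\delta\ge\omega_2$, and suppose that the coiteration reaches stage $\delta$.
The members of $\cS$ are iterable, because their countable substructures embed
into levels of $K$. A sound mouse that extends $K\cut\delta$ and projects to
$\delta$ is a level of $K$ \cite[Lemma 3.5]{GSS}, so
$\tilde W=K\cut\delta^{+K}$. The height of $\tilde W$ has cofinality less than
$\delta$ by \cite[Lemmata 19 and 22]{CZ}, whose proofs use only the
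coiteration. This contradicts the weak covering theorem of \cite{JS}.
\end{remark}

\subsection{Part (B)}

For the next three results, $N$ may be any mouse. Let $\cU$ be a normal tree on
$N$ of length $\vartheta+1$, without padding. Denote its models, extenders and
iteration maps by $N_\alpha$, $E_\alpha$ and $\pi_{\alpha,\beta}$, and its tree
order by $<_U$. Let $X\prec H_\Theta$ with $N\cup\{\cU\}\subseteq X$.

\begin{lemma}\label{lem:coheir}
There are a model $\fB$ and elementary maps $j_0,j_1:H_\Theta\to\fB$ that agree
on $X$ and satisfy
\begin{equation}\label{e:coheir}
j_0(\alpha)<j_1(\sup(X\cap\gamma))
\quad\text{whenever $\alpha<\gamma$ and $\gamma\in X$ is a limit ordinal.}
\end{equation}
\end{lemma}

\begin{proof}
Apply compactness to two copies of the elementary diagram of $H_\Theta$ that
share the constants for elements of $X$, together with the inequalities
(\ref{e:coheir}). Given a finite fragment, interpret each constant of copy $1$
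as the set it names. The finitely many remaining constants must satisfy one
formula with parameters in $X$, to which we add the relevant inequalities
$\alpha<\gamma$. This formula has a solution in $X$, and any solution in $X$
satisfies the required instances of (\ref{e:coheir}).
\end{proof}

Write $j$ for the common restriction of $j_0$ and $j_1$ to $X$. The model $\fB$
may be ill-founded, and so may the tree $j(\cU)$. We denote the models,
extenders and maps of $j(\cU)$ by $N'_s$, $E'_s$ and $\pi'_{s,t}$, and its tree
order by $\sqsubset$. The next theorem says that the part of $j(\cU)$ generated
by the two copies of $\cU$ is nevertheless an actual iteration of $N$. By a
weak embedding we mean a weak $k$-embedding in the sense of \cite{FSIT}, where
$k$ is the degree of the node in question.

\begin{theorem}\label{thm:amalg}
There are a normal iterate $N^*$ of $N$ and weak embeddings
$e^0,e^1:N_\vartheta\to N^*$ and $\psi:N^*\to j(N_\vartheta)$ such that
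$\psi\circ e^i=j_i\rst N_\vartheta$ for $i<2$.
\end{theorem}

The nodes of the new tree will be the elements of
\[
I=j_0[\vartheta+1]\cup j_1[\vartheta+1].
\]
As the union of two well-ordered subsets of a linear order, $I$ is
well-ordered. To describe it, call a maximal nonempty interval of
$(\vartheta+1)\setminus X$ a \emph{gap}. Since $\vartheta\in X$, a gap has the
form $[\gamma^-,\gamma)$, where $\gamma\in X$ and
$\gamma^-=\sup(X\cap\gamma)$ are limit ordinals. By (\ref{e:coheir}), $I$
arises from $\vartheta+1$ by replacing each gap $G$ with two consecutive
copies, first $j_0[G]$ and then $j_1[G]$. In particular, the successor of
$j_i(\alpha)$ in $I$ is $j_i(\alpha+1)$, and the limit points of $I$ are the
images of limit ordinals.

\begin{lemma}\label{lem:limit}
Let $i<2$, let $\eta\le\vartheta$ be a limit ordinal, and let $s$ be the least
element of $I$ above $j_i[\eta]$. Then $j_i(\alpha)\sqsubset s$ for all
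$\alpha<_U\eta$.
\end{lemma}

\begin{proof}
If $s=j_i(\eta)$, this is elementarity. Otherwise there is a gap
$[\gamma^-,\gamma)$ such that
\[
(i,\eta,s)=(1,\gamma^-,j_0(\gamma^-))\quad\text{or}\quad
(i,\eta,s)=(0,\gamma,j_1(\gamma^-)).
\]
The branch $[0,\gamma)_U$ belongs to $X$, so it is unbounded below $\gamma^-$.
Branches are closed, so $\gamma^-<_U\gamma$. In either case, then, both $s$ and
$j_i(\alpha)$ are $\sqsubset$-predecessors of $j(\gamma)$. As $j_i(\alpha)<s$,
it follows that $j_i(\alpha)\sqsubset s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalg}]
By recursion along $I$ we build a tree $\cU^*$ on $N$, with models $N^*_s$,
extenders $E^*_s$ and iteration maps $\pi^*_{t,s}$, together with maps
\[
\psi_s:N^*_s\to N'_s\qquad\text{and}\qquad
e^i_\alpha:N_\alpha\to N^*_{j_i(\alpha)}.
\]
We maintain the following conditions.
\begin{itemize}
\item[(i)] $\cU^*$ is a normal tree with well-founded models and tree order
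$\sqsubset$. Its drops and degrees are those of $j(\cU)$ at the same nodes.
\item[(ii)] The maps $\psi_s$ and $e^i_\alpha$ are weak embeddings, and
$\psi_{j_i(\alpha)}\circ e^i_\alpha=j_i\rst N_\alpha$.
\item[(iii)] These maps commute with the iteration maps of $\cU$, $\cU^*$ and
$j(\cU)$ along nondropping intervals of branches.
\item[(iv)] If $t<s$, then $\psi_t(E^*_t)=E'_t$, and $\psi_s$ agrees with
$\psi_t$ on $N^*_t|\lh(E^*_t)$.
\end{itemize}
As usual, the image of a top extender is the top extender. For type III premice
the maps must be extended from the squashes to the full structures; we justify
this at the end of the proof. At the root, $N^*_0=N$, each $e^i_0$ is the
identity, and $\psi_0=j\rst N$. Here we use that $N\subseteq X$.

\smallskip
\emph{Successor step.} Suppose that we have reached $s=j_i(\alpha)$, where
$\alpha<\vartheta$. Let $\beta$ be the $U$-predecessor of $\alpha+1$, and let
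$t=j_i(\beta)$. Then $t\in I$ is the predecessor of $s+1$ in $j(\cU)$. Set
$E^*_s=e^i_\alpha(E_\alpha)$. By (ii), $\psi_s(E^*_s)=E'_s$. So if $s$ belongs
to both copies, $E^*_s$ does not depend on $i$, and we carry out what follows
for both values of $i$.

Let $u<s$. Since $\lh(E^*_u)$ is a cardinal of $N^*_s$, it differs from
$\lh(E^*_s)$. If $\lh(E^*_s)<\lh(E^*_u)$, then (iv) gives
$\lh(E'_s)<\lh(E'_u)$, contrary to the normality of $j(\cU)$. So the lengths in
$\cU^*$ increase.

The maps $e^i_\alpha$ and $e^i_\beta$ agree on $N_\beta|\lh(E_\beta)$. Indeed,
for $z$ in this structure, (ii) and (iv) give
\[
\psi_s(e^i_\beta(z))=\psi_t(e^i_\beta(z))=j_i(z)=\psi_s(e^i_\alpha(z)).
\]
Let $\kappa=\crp(E_\alpha)$ and $\kappa^*=\crp(E^*_s)$. From
$\kappa<\nu(E_\beta)$ we get $\kappa^*=e^i_\beta(\kappa)<\nu(E^*_t)$. If
$\kappa^*<\nu(E^*_u)$ for some $u<t$, then
$\crp(E'_s)=\psi_u(\kappa^*)<\nu(E'_u)$, and $j(\cU)$ would not apply $E'_s$ at
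$t$. So the rules for normal trees apply $E^*_s$ at $t$.

Consider next the assertion that some proper level of $N_\beta$, of height at
least $\lh(E_\beta)$, projects to or below $\kappa$. Consider also the
assertions $\kappa<\rho_n(N_\beta)$, for $n$ at most the degree of $\beta$.
Each of these, if true, passes to $N^*_t$ under $e^i_\beta$. Its version for
$N^*_t$, if true, passes to $N'_t$ under $\psi_t$. Its version for $N'_t$
implies the original by the elementarity of $j_i$. So the three versions are
equivalent. Since the maps are fully elementary on proper levels, the three
trees apply their extenders to corresponding initial segments, with the same
degree.

Let $N^*_{s+1}$ be the resulting ultrapower. It is well-founded because $N$ is
a mouse. The agreement established above allows two applications of the shift
lemma, giving
\[
e^i_{\alpha+1}([a,f])=[e^i_\alpha(a),e^i_\beta(f)],\qquad
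\psi_{s+1}([a,f])=[\psi_s(a),\psi_t(f)].
\]
When $f$ is given by a Skolem term, the maps act on its parameter. The last
class is computed in $\fB$. This is harmless: the proof of the shift lemma uses
only \L o\'s's theorem for the target ultrapower, and that holds in $\fB$.
Conditions (ii)--(iv) follow from these formulas and the agreement clause of
the shift lemma.

\smallskip
\emph{Limit step.} Let $s$ be a limit point of $I$, and let $c$ be the cofinal
well-founded branch through the tree built below $s$. We claim that
\begin{equation}\label{e:branch}
c=\{t\in I\mid t\sqsubset s\}.
\end{equation}
For some $i<2$, the nodes in the range of $j_i$ are cofinal in $c$. Let
$b=\{\alpha\mid j_i(\alpha)\in c\}$ and $\eta=\sup b$. Then $b$ is a cofinal
branch through $\cU\rst\eta$, and $s$ is the least element of $I$ above
$j_i[\eta]$. By (i), $b$ has only finitely many drops. By (iii), the maps
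$e^i_\alpha$ for large $\alpha\in b$ embed the direct limit along $b$ into the
direct limit along $c$. Thus $b$ is well-founded, and by uniqueness
$b=[0,\eta)_U$. By Lemma~\ref{lem:limit}, $j_i[b]$ is contained in the right
side of (\ref{e:branch}). Both sides are therefore downward closed chains in
which $j_i[b]$ is cofinal. This proves the claim.

Let $N^*_s$ be the direct limit along $c$. Now write $s=j_l(\zeta)$, where $l$
may differ from the $i$ just used. The drops of $j(\cU)$ on the branch to $s$
are the images of the finitely many drops on $[0,\zeta]_U$, so they all occur
at nodes of $c$. For $t\in c$ and $\alpha<_U\zeta$ beyond the drops, define
\[
\psi_s(\pi^*_{t,s}(z))=\pi'_{t,s}(\psi_t(z)),\qquad
e^l_\zeta(\pi_{\alpha,\zeta}(z))=\pi^*_{j_l(\alpha),s}(e^l_\alpha(z)).
\]
If $s$ belongs to both copies, do this for both values of $l$. By (iii) these
are well-defined weak embeddings, and (i)--(iii) continue to hold. For (iv),
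given $u<s$, choose $t\in c$ beyond the drops and above $u+1$. Then
$\pi^*_{t,s}$ is the identity below $\lh(E^*_u)$, and $\pi'_{t,s}$ is the
identity below $\lh(E'_u)$. So $\psi_s$ inherits from $\psi_t$ the required
agreement with $\psi_u$.

\smallskip
\emph{Type III models.} An embedding between the squashes of type III premice
$P$ and $P'$ extends, by the shift lemma, to their ultrapowers by their top
extenders. Call it $\nu$-preserving if the extension sends $\nu^P$, the natural
length of the top extender, to $\nu^{P'}$. In that case the extension is
elementary between the unsquashed premice without their top extenders, which is
what we used above. We check, as part of the induction, that the maps
$e^i_\alpha$ and $\psi_s$ are $\nu$-preserving.

An ultrapower map $\pi:P\to P'=\ult_n(P,E)$ is $\nu$-preserving unless $n=0$
and $\nu^P$ has cofinality $\crp(E)$ in $P$. In that exceptional case
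\[
\nu^{P'}=\sup\pi(h)[\crp(E)]<\pi(\nu^P)
\]
for any increasing cofinal $h:\crp(E)\to\nu^P$ in $P$; see \cite[\S9]{FSIT} and
\cite[\S2]{Sch07}. At a successor step, both the case distinction and this
formula are preserved by $e^i_\beta$ and $\psi_t$. So the new maps are
$\nu$-preserving. At a limit $s=j_l(\zeta)$, the branch $[0,\zeta]_U$ has only
finitely many exceptional steps, since $\nu^{N_\zeta}$ has a preimage on a tail
of it. The exceptional steps of $j(\cU)$ on the branch to $s$ are their images,
and so are those of $\cU^*$. Beyond them all iteration maps are
$\nu$-preserving, and hence so are $e^l_\zeta$ and $\psi_s$.

This completes the recursion. The model and maps at the last node
$j(\vartheta)$ are as required.
\end{proof}

We return to the setting of Theorem~\ref{thm:main} and combine the two parts.

\begin{proposition}\label{prop:key}
Let $R$ be a properly small mouse of $\bM$ with $K\cut\delta^+\lhd R$, and let
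$\xi_0<\delta$. Suppose that $N$ does not lose to $R$. Then $\delta^+$ is a
limit cardinal of $K$, and there are
\begin{itemize}
\item a candidate $F$ at some $(\xi,\lambda)$ with $\xi_0<\xi<\lambda<\delta$,
definable in $\bM$ from $K\cut\delta$ and two members of $\cX$, and
\item in $\bV$, a properly small mouse $P$ and elementary maps
$g_0,g_1:R\to P$,
\end{itemize}
such that for all $a\in[\lambda]^{<\omega}$ and $A\in\pw([\xi]^{|a|})\cap K$,
\begin{equation}\label{e:key}
A\in F_a\iff g_0(a)\in g_1(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $(\cT,\cU)$ be the coiteration of $R$ with $N$. By
Lemma~\ref{lem:compare}, there is an iteration map $\pi:R\to R_\infty$, and
$R_\infty$ is a proper initial segment of the last model of $\cU$. That model
has size at least $\delta^+$, so the coiteration reaches stage $\delta^+$.
Lemma~\ref{lem:runout}, applied to $\delta^+$, shows that $\delta^+$ is a limit
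cardinal of $K$.

Choose suitable $X\in Y$ with $\xi_0\in X$ and with $X\cap\delta^+$ and
$Y\cap\delta^+$ in $\cX$. Let $F$ be given by Lemma~\ref{lem:candidate}. As
$|N|<\delta$, we have $N\subseteq X$. Apply Theorem~\ref{thm:amalg} to $X$ and
to $\cU$ with its padding removed. Since $R_\infty\in X$ and $\psi$ is
injective, $e^0(R_\infty)=e^1(R_\infty)$. Call this premouse $P$. It is a
properly small initial segment of an iterate of $N$, hence a mouse. Let
$g_i=e^i\circ\pi$. As $\pi\in X$, we have $\psi(g_i(z))=j(\pi)(j_i(z))$ for all
$z\in R$. Therefore
\[
g_0(a)\in g_1(A)\iff\fB\models j_0(a)\in j_1(A).
\]

Put $\hat A=\sigma_X(A)$. Then $\hat A\in X$ and $A=\hat A\cap[\xi]^{|a|}$, so
in $\fB$
\[
j_1(A)=j_1(\hat A)\cap[j_1(\xi)]^{|a|}=j_0(\hat A)\cap[j_1(\xi)]^{|a|}.
\]
By (\ref{e:coheir}) with $\gamma=\delta$, every element of $j_0(a)$ is below
$j_1(\xi)$. So $j_0(a)\in j_1(A)$ if and only if $j_0(a)\in j_0(\hat A)$. This
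is equivalent to $a\in\hat A$, that is, to $A\in F_a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Work first in $\bM$. Let $W$ and $\xi_0$ be given by Fact~\ref{fact:reject}.
Choose $Z\prec H_\Theta^{\bM}$ of size $\delta^+$ that includes $\delta^+$ and
contains $W$ and the sequence of surjections used in (\ref{e:family}). Then
$\cX\subseteq Z$. Let $R$ be the image of $W$ under the collapse of $Z$. It is
a properly small mouse of size $\delta^+$, and $K\cut\delta^+\lhd R$. By
Lemma~\ref{lem:reduce}, it suffices to show that $N$ loses to $R$.

Suppose not, and let $F,P,g_0,g_1$ be as in Proposition~\ref{prop:key}. Then
$F\in Z$, and the collapse does not move $F$. Since $W$ rejects $F$ and
rejection is $\Sigma_1$, the mouse $R$ rejects $F$, both in $\bM$ and in $\bV$.

However, by (\ref{e:key}) and \L o\'s's theorem,
\[
k([a,f]_F)=g_1(f)(g_0(a))
\]
defines an elementary map $k:\ult(R,F)\to P$ with
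$k\rst\lambda=g_0\rst\lambda$. So $\ult(R,F)$ is well-founded, and $g_0$ and
$k$ embed the two models of $(R,\ult(R,F),\lambda)$ into the mouse $P$ by maps
that agree below $\lambda$. The phalanx is therefore normally iterable, and has
no failure. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

Now $\bM$ may have too many candidates for a structure of size $\delta^+$ to
contain them all. We let $R$ be a properly small level of $K$, of height
between $\delta^+$ and $(\delta^+)^{+K}$. Again it suffices to show that $N$
loses to $R$, and we suppose otherwise. Let $W$ and $\xi_0$ be given by the
last sentence of Fact~\ref{fact:reject}, applied in $\bM$. Let $F,P,g_0,g_1$ be
given by Proposition~\ref{prop:key}. Note that $\delta^+$ is inaccessible in
$K$.

We first replace $W$ by a mouse that can be reached from a level of $R$. Work
in $\bM$. Fix an inaccessible $\theta<\Omega$ such that $W$ is a level of a
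linear iterate of $K\cut\theta$, with critical points above $\delta$. Take $Z$
as in Fact~\ref{fact:hull} containing $F$, $W$ and this linear iteration, and
let $\bar K$ and $S$ be the collapses of $K\cut\theta$ and $W$. Then $S$
rejects $F$.

The premouse $\bar K$ is an initial segment of a normal iterate of $K$. It
agrees with $K$ below $\delta$ and has size $\delta$. So the tree, cut off once
$\bar K$ appears, has length less than $\delta^+$ and uses extenders with
lengths in $[\delta,\delta^+)$. Also, $S$ is a level of a linear iterate of
$\bar K$ above $\delta$. Lifting this linear iteration to the last model of the
first tree, we obtain a stack $\cV$ of two normal trees on $K$ such that:
\begin{itemize}
\item $\cV$ has length less than $\delta^+$, and its extenders have lengths in
$[\delta,\delta^+)$;
\item $S$ embeds elementarily into an initial segment of the last model of
$\cV$, by a map that is the identity on $K\cut\delta$.
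\end{itemize}
As $\delta^+$ is inaccessible in $K$, we may regard $\cV$ as a stack on
$K\cut\gamma$ for some successor cardinal $\gamma$ of $K$ with
$\delta<\gamma<\delta^+$.

Now work in $\bV$. Let $\gamma^*=\max(g_0(\gamma),g_1(\gamma))$ and
$P^*=P\cut\gamma^*$. For $i<2$, copy $\cV$ by $g_i$ to a stack $\cV_i$ on
$P^*$. This gives an elementary map $h_i$ from $S$ to an initial segment $S_i$
of the last model of $\cV_i$, and $h_i$ agrees with $g_i$ on $K\cut\delta$. Let
$\mu=\sup g_0[\lambda]$, a cardinal of $P^*$. By (\ref{e:key}),
$\mu\le g_1(\xi)$. So all extenders of $\cV_0$ and $\cV_1$ have length greater
than $\mu$. By (\ref{e:key}) again,
\[
k([a,f]_F)=h_1(f)(g_0(a))
\]
defines an elementary map from $\ult(S,F)$ to $S_1$, with
$k\rst\lambda=h_0\rst\lambda$ and $k(\lambda)=g_1(\xi)$. Hence $\ult(S,F)$ is
well-founded, and so $(S,\ult(S,F),\lambda)$ has a failure. The pair $(h_0,k)$
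embeds this phalanx into $(S_0,S_1,\mu)$.

We have verified $\chi(P^*)$, where $\chi(Q)$ is the following $\Sigma_1$
statement.
\begin{quote}
There are a cardinal $\mu$ of $Q$, two finite stacks of normal trees on $Q$
with well-founded models and with all extenders of length greater than $\mu$,
and properly small initial segments $S_0,S_1$ of their last models, such that
some phalanx that has a failure embeds into $(S_0,S_1,\mu)$.
\end{quote}
It remains to transfer this to $K$. Fix $i$ with $g_i(\gamma)=\gamma^*$. All
subsets of $\gamma$ in $\bL[K\cut\gamma]$ belong to $R$. So we can form the
ultrapower of $\bL[K\cut\gamma]$ by the long extender derived from $g_i$, using
functions with domain $[\gamma]^{n}$ and coordinates in $[\gamma^*]^{n}$.

This ultrapower is well-founded. Indeed, suppose that
$\langle[a_n,f_n]\mid n<\omega\rangle$ is descending. Take an elementary
substructure of size $\delta$ of a high level of $\bL[K\cut\gamma]$ that
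includes $K\cut\gamma\cup\{K\cut\gamma\}$ and contains each $f_n$. Its collapse
is a level of $\bL[K\cut\gamma]$ below $\delta^+$, and so belongs to $R$. If
$\bar f_n$ is the collapse of $f_n$, then
$\langle g_i(\bar f_n)(a_n)\mid n<\omega\rangle$ is descending in $P$, which is
absurd.

We thus have an elementary map from $\bL[K\cut\gamma]$ to $\bL[P^*]$ that sends
$K\cut\gamma$ to $P^*$. By the first part of Lemma~\ref{lem:levy} and
elementarity, the collapse forces $\chi(K\cut\gamma)$ over $\bL[K\cut\gamma]$.
By the second part, in $\bM$ there are a countable $Q$ satisfying $\chi(Q)$ and
an elementary map from $Q$ to $K\cut\gamma$. In $\bM$, the two stacks that
witness $\chi(Q)$ follow the unique iteration strategy of $Q$, so they copy to
stacks on $K$. Consequently a phalanx that has a failure embeds into a phalanx
of the kind described in Fact~\ref{fact:generated}. That phalanx is normally
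iterable, a contradiction. \qed

\section{Discussion}

\subsection{The measurable cardinal in part (b)}

We have not removed the measurable cardinal from Theorem~\ref{thm:main}(b). In
particular, \cite[Theorem 6(b)]{CZ}, which needs no measurable cardinal below
$0^\P$, is not entirely subsumed by our result. The measurable is used only
through the facts quoted in Section~\ref{sec:cmt}, notably to know that the
rejecting mouse can be taken to be a level of an iterate of $\bK^{\bM}$.

It can be omitted whenever $(2^{<\delta})^{\bM}\le\delta^+$. In that case $\bM$
has at most $\delta^+$ candidates below $\delta$. The weasel of
Fact~\ref{fact:reject} can be chosen to agree with $\bK^{\bM}$ as far as we
wish, and the proof of part (a) applies with all these candidates in $Z$.

\subsection{Beyond $1$-small mice}

The proof of Theorem~\ref{thm:amalg} uses iterability and the uniqueness of
well-founded branches, but no core model theory. The restriction to short mice
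in Theorem~\ref{thm:main} comes from Lemma~\ref{lem:compare}. Without
$Q$-structures in $\bL[M(\cT)]$, we do not know that a mouse of $\bM$ can be
compared with a mouse of $\bV$. The first case our argument does not reach is
the following.

\begin{question}
Suppose that $M_1^\sharp$ exists and is fully iterable, and that
$\omega_2^{\bM}=\omega_2$. Must $M_1^\sharp$ belong to $\bM$?
\end{question}

\end{document}
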